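# Formula Size of Datalog Provenance in Semiring Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an absorptive semiring, the provenance of a Datalog query always has circuits of polynomial size, but it need not have formulae of polynomial size. Bounded programs have such formulae, and for several classes of programs Fan, Koutris and Roy have shown that no others do. We prove this dichotomy for all Datalog programs and all absorptive semirings. It holds even for arbitrary infinite unions of conjunctive queries, and the exponent of the formula size is governed by the number of moves in a one-sided Ehrenfeucht–Fraïssé game.

The proof adapts the homomorphism games of Brinke, Grädel and Mrkonjić, which use separating sets of homomorphisms into the Boolean semiring and are therefore confined to lattice semirings. We use homomorphisms into arbitrary finite absorptive semirings instead, and show that the larger target costs only an additive constant in a communication game.

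Finally, we determine the gap between the two cases on lattice semirings. Every unbounded program needs formulae of size $n^{\Omega(\log^* n)}$ for infinitely many $n$, and some unbounded program has formulae of size $n^{O(\log^* n)}$. Thus the gap between circuit depth $\log n$ and $\log^2 n$, known for special classes of programs, does not exist in general.

## 1 Introduction

*Semiring provenance*, introduced by Green, Karvounarakis and Tannen [11], evaluates a query on a database whose facts carry values from a commutative semiring. Values of alternative derivations are added, and values of facts that are used together are multiplied. The result may be a truth value, a cost, a confidence score, or a polynomial recording which facts support an answer. A recursive query can have infinitely many derivations. In *absorptive* semirings, which satisfy $s+st=s$, all but finitely many are redundant. The provenance is then a polynomial, and one would like to store it compactly.

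Deutch, Milo, Roy and Tannen [6] showed that, for Datalog over absorptive semirings, this is always possible with circuits of polynomial size. They also showed that it is not always possible with formulae, that is, without sharing subexpressions. The obstacle is a classical lower bound.

**Theorem 1** (Karchmer–Wigderson [13]). *Monotone Boolean formulae for $s$-$t$-connectivity in graphs with $n$ vertices have size $n^{\Omega(\log n)}$. Equivalently, monotone circuits of fan-in two have depth $\Omega(\log^2 n)$.*

On the other hand, a program whose recursion is inessential clearly has small formulae. We are concerned with the relationship between the following two properties. Precise definitions follow in Section 2.

**Definition 2.** Let $\Pi$ be a Datalog program and $\mathcal S$ an absorptive semiring.

1. $\Pi$ is *bounded over $\mathcal S$* if a fixed number of iterations produces the final value of its goal on every finite input.
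2. $\Pi$ *has polynomial formulae over $\mathcal S$* if the value of its goal on inputs with $n$ elements is computed by a $\{+,\cdot\}$-formula of size $n^{O(1)}$.

Fan, Koutris and Roy [8] proved that these properties coincide for several classes of programs, among them chain programs. For those classes they obtained a sharp dichotomy: the optimal circuit depth is either $\Theta(\log n)$ or $\Theta(\log^2 n)$. Their work leaves open whether boundedness characterises polynomial formulae for all programs, and whether the gap in depth persists. We answer both questions.

**Theorem 3.** *For every Datalog program $\Pi$ and every absorptive semiring $\mathcal S$, the following are equivalent:*

1. *$\Pi$ is bounded over $\mathcal S$;*
2. *$\Pi$ has polynomial formulae over $\mathcal S$;*
3. *$\Pi$ has circuits of depth $O(\log n)$ over $\mathcal S$.*

**Theorem 4.** *Let $\mathcal S$ be a lattice semiring, for instance the Boolean semiring.*

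1. *For every program that is unbounded over $\mathcal S$, there is an $\varepsilon>0$ such that its formulae have size at least $n^{\varepsilon\log^* n}$ for infinitely many $n$.*
2. *There is a program that is unbounded over $\mathcal S$ and has formulae of size $n^{O(\log^* n)}$, and hence circuits of depth $O(\log n\cdot\log^* n)$.*

Our method comes from the model theory of semiring semantics (see [4, 5]). In the *homomorphism game* of Brinke, Grädel and Mrkonjić [5], Spoiler selects a homomorphism into the Boolean semiring $\mathbb B$ from a separating set. The players then compare the two images in a game with a one-sided winning condition. As observed there, such separating sets exist only for lattice semirings. This limitation matters for our problem, since a program can be bounded over $\mathbb B$ and unbounded over the tropical semiring.

We therefore keep the one-sided game but enlarge the target of the homomorphisms. The proof has three steps.

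- If a query is unbounded, then for every $t$ there are two inputs on which its value fails to increase, although Duplicator wins the one-sided game with $t$ moves.
- This failure survives a homomorphism into some finite absorptive semiring $\mathcal K$.
- A circuit of depth $d$ over $\mathcal K$ yields a communication protocol with $4d+c_{\mathcal K}$ bits, whereas Duplicator's strategy forces $\Omega(t\log n)$ bits.

We have no control over how $\mathcal K$ grows with $t$, so it is essential that $\mathcal K$ enters only through an additive constant. The results are collected in Figure 1.

| Query | Semirings | Formula size | Circuit depth |
|---|---|---|---|
| bounded, of rank $t$ | absorptive | $O(n^t)$ and at least $n^{\delta(t-r-1)}$ | $O(\log n)$ |
| unbounded | absorptive | $n^{\omega(1)}$ | $\omega(\log n)$ |
| unbounded, for infinitely many $n$ | lattice | $n^{\Omega(\log^* n)}$ | $\Omega(\log n\log^* n)$ |
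| the unbounded program of Section 5.2 | lattice | $n^{O(\log^* n)}$ | $O(\log n\log^* n)$ |

*Figure 1. Here $r$ bounds the arities of the input relations, $\delta>0$ is an absolute constant, and $n$ is sufficiently large.*

Several ingredients are due to others. The communication game is that of Karchmer and Wigderson [13], and we analyse it with the lifting theorem of Raz and McKenzie [16]. Rossman [17, 18] connected homomorphism-closed Boolean queries with treedepth and with lower bounds for bounded-depth formulae, extending the theorem of Ajtai and Gurevich [2] that first-order definable Datalog queries are bounded. For $\mathbb B$ itself, Theorem 3 is a fairly direct combination of these ideas. Komarath, Pandey and Rahul [14] showed that treedepth determines the monotone arithmetic formula size of a single homomorphism polynomial. In their setting no monomial is absorbed, whereas our lower bound has to survive all identities of an arbitrary absorptive semiring.

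## 2 Semiring semantics for recursive queries

**Definition 5** (Absorptive semiring). A commutative semiring $\mathcal S=(S,+,\cdot,0,1)$ with $0\ne1$ is *absorptive* if $s+st=s$ for all $s,t\in S$. It is a *lattice semiring* if, in addition, $s\cdot s=s$ for all $s$.

An absorptive semiring is partially ordered by $s\le t:\Leftrightarrow s+t=t$. Addition is the supremum, multiplication is monotone, and $st\le s$. Examples of lattice semirings are $\mathbb B$, min-max semirings and $\mathrm{PosBool}[X]$. The tropical semiring $(\mathbb R_+^\infty,\min,+,\infty,0)$, the Viterbi semiring and the Łukasiewicz semiring are absorptive but are not lattice semirings. From now on, $\mathcal S$ is absorptive. Logarithms are binary.

**Queries.** Fix a finite relational vocabulary $\tau$ with arities at most $r$, where $r\ge1$. An *interpretation* $\pi$ with finite non-empty universe $A$ maps the $\tau$-atoms over $A$ to $\mathcal S$. Negated atoms play no role here.

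A *conjunctive query* $q$ is a finite multiset of $\tau$-atoms whose arguments are variables. A *query* $Q$ is any set of conjunctive queries, finite or infinite. We put

$$\pi[\![q]\!]=\sum_{f\colon \mathrm{var}(q)\to A}\ \prod_{\alpha\in q}\pi(f(\alpha)),\qquad \pi[\![Q]\!]=\sum_{q\in Q}\pi[\![q]\!].$$

Each summand is a monomial in the finitely many atoms over $A$. By Dickson's lemma, only finitely many of the occurring monomials are minimal under divisibility, and these absorb all others. Hence $\pi[\![Q]\!]$ is given by a finite polynomial that depends only on $Q$ and $A$. In particular, evaluation commutes with homomorphisms of absorptive semirings. The value is also unchanged if we add new elements and give all new atoms the value $0$.

Two queries are *equivalent over $\mathcal S$* if they agree on all interpretations. A query is *bounded over $\mathcal S$* if it is equivalent to a finite subset of itself.

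**Lemma 6.** *If $g\colon A\to B$ satisfies $\pi_A(\alpha)\le\pi_B(g(\alpha))$ for all atoms $\alpha$ over $A$, then $\pi_A[\![Q]\!]\le\pi_B[\![Q]\!]$.*

*Proof.* The summand for $q$ and $f$ on the left is at most the summand for $q$ and $g\circ f$ on the right. ∎

**Datalog.** We consider safe programs without constants and with a nullary goal. Unfolding the goal until only $\tau$-atoms remain produces the *expansions* of the program. These are conjunctive queries, in which repeated atoms are retained. The $d$-th iterate of the program is the sum over all derivation trees of height at most $d$ [11], and therefore the sum of the finitely many expansions of that height. So we may identify a program with its set of expansions, and the two notions of boundedness agree.

Nullary goals are no restriction. For an output predicate $T$ of arity $k$, take new unary input predicates $P_1,\dots,P_k$ and add the rule $\mathit{Goal}\leftarrow T\bar x,P_1x_1,\dots,P_kx_k$. The value of the goal is computed from the $n^k$ values of $T$. Conversely, each value of $T$ is recovered by substituting $0$ and $1$ for the new atoms. This preserves boundedness and the existence of polynomial formulae in both directions.

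**Example 7.** Consider the program

$$\mathit{Goal}\leftarrow Px,Px\qquad \mathit{Goal}\leftarrow Tx,Rx\qquad Tx\leftarrow Px\qquad Ty\leftarrow Tx,Exy.$$

Every expansion contains a $P$-atom, so over a lattice semiring the first rule absorbs all others. Over the tropical semiring, take a path $a_0,\dots,a_\ell$. Let $Pa_0$ cost $1$, let $Ra_\ell$ and the edges of the path cost $0$, and let everything else cost $\infty$. The goal costs $1$, but expansions with fewer than $\ell$ edges cost at least $2$. The program is thus bounded over $\mathbb B$ and unbounded over the tropical semiring.

**Circuits and formulae.** A *circuit* has binary gates $+$ and $\cdot$, and its inputs are $0$, $1$ and the atoms over $[n]=\{1,\dots,n\}$. It *computes $Q$ over $\mathcal S$* if its value is $\pi[\![Q]\!]$ for every interpretation $\pi$ with universe $[n]$. A *formula* is a circuit that is a tree, and its size is its number of leaves.

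We write $\mathrm{fs}(Q,n)$ for the least formula size and $\mathrm{dp}(Q,n)$ for the least circuit depth, with $\mathcal S$ understood. Both are non-decreasing in $n$, since inputs can be set to $0$. The usual balancing argument [20] applies.

**Lemma 8.** $\log\mathrm{fs}(Q,n)\le\mathrm{dp}(Q,n)\le4\log\mathrm{fs}(Q,n)$.

*Proof.* For the first inequality, unfold the circuit. For the second, note that constants can be removed from any formula, unless it reduces to a constant. A formula $F$ of size $s\ge2$ has a subformula $G$ of size between $s/3$ and $2s/3$. As a function of the value $z$ at that position, $F$ has the form $az+b$. Let $F_0$ and $F_1$ result from replacing $G$ by $0$ and by $1$. Absorption gives $F_1G+F_0=aG+bG+b=F$. After simplification, $F_0$, $F_1$ and $G$ have size at most $2s/3$. By induction we obtain depth at most $2+4\log(2s/3)\le4\log s$. ∎

## 3 One-sided games and boundedness

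We first express boundedness in terms of a game. Throughout, $t\ge1$.

**Definition 9** (Rank). A conjunctive query has *treedepth at most $t$* if its variables can be arranged in a rooted forest with at most $t$ nodes on each branch, such that the variables of each atom lie on one branch. The *rank* $\mathrm{rk}_{\mathcal S}(Q)$ is the least $t$ such that $Q$ is equivalent over $\mathcal S$ to a finite set of conjunctive queries of treedepth at most $t$. It is $\infty$ if there is no such $t$.

We use the one-sided game of [5], with Spoiler confined to the first interpretation because our queries are existential.

**Definition 10.** In each of $t$ moves, Spoiler picks some $a_i\in A$ and Duplicator answers with some $b_i\in B$. Duplicator wins if $\pi_A(\alpha(\bar a))\le\pi_B(\alpha(\bar b))$ for every atom $\alpha(x_1,\dots,x_t)$. We write $\pi_A\preceq_t\pi_B$ if she has a winning strategy.

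### 3.1 Queries of bounded treedepth

A *quotient* of a conjunctive query is obtained by identifying variables while retaining all atoms with their multiplicities. Let $Q_t$ be the set of those quotients of members of $Q$ that have treedepth at most $t$. Every summand of a quotient is a summand of the original query, so $\pi[\![Q_t]\!]\le\pi[\![Q]\!]$.

We compare $Q$ with $Q_t$ through the standard unravelling (cf. [1]). The universe of $\pi^{(t)}$ consists of the non-empty sequences over $A$ of length at most $t$. If the arguments of an atom $\alpha$ are pairwise comparable in the prefix order, then $\pi^{(t)}(\alpha)=\pi(\mathrm{last}(\alpha))$, where $\mathrm{last}$ replaces each sequence by its last entry. Otherwise $\pi^{(t)}(\alpha)=0$.

**Lemma 11.** *We have $\pi\preceq_t\pi^{(t)}$ and $\pi^{(t)}[\![Q]\!]\le\pi[\![Q_t]\!]$.*

*Proof.* Duplicator wins by answering $a_i$ with $(a_1,\dots,a_i)$.

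Consider a non-zero summand of $\pi^{(t)}[\![Q]\!]$, given by $q\in Q$ and an assignment $f$. Identify the variables of $q$ that have the same image under $f$. The prefix order on the image of $f$ shows that the resulting quotient $q'$ belongs to $Q_t$. Our summand equals the summand of $\pi[\![q']\!]$ for the assignment $\mathrm{last}$. ∎

The set $Q_t$ may be infinite. The next lemma, a multiset version of a well-quasi-ordering result of Ding [7], shows that this does not matter.

**Lemma 12.** *Every set of conjunctive queries of treedepth at most $t$ is bounded over every absorptive semiring.*

*Proof.* Fix a suitable forest for each query and add a root at depth $0$. Attach each atom to its deepest variable, and attach nullary atoms to the root. Label a node at depth $i$ by the multiset of its attached atoms, renaming the variables on its branch to $x_1,\dots,x_i$ in order. The labels at depth $i$ are then vectors of natural numbers of a fixed dimension.

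For subtrees rooted at the same depth, define $T\sqsubseteq T'$ recursively by two conditions:

- the root label of $T$ is componentwise at most that of $T'$;
- the immediate subtrees of $T$ can be matched injectively to $\sqsubseteq$-larger immediate subtrees of $T'$.

By Dickson's and Higman's lemmas and downward induction on the depth, $\sqsubseteq$ is a well-quasi-order. Hence our set has a finite subset such that each of its trees lies above the tree of some member of the subset.

If the tree of $q$ lies below that of $q'$, then $q$ is a submultiset of $q'$, up to renaming variables. By absorption, $\pi[\![q']\!]\le\pi[\![q]\!]$. So the finite subset is equivalent to the whole set. ∎

### 3.2 Soundness and completeness of the game

**Theorem 13.** *For every query $Q$, the following are equivalent:*

1. *$\mathrm{rk}_{\mathcal S}(Q)\le t$;*
2. *$\pi_A\preceq_t\pi_B$ implies $\pi_A[\![Q]\!]\le\pi_B[\![Q]\!]$;*
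3. *$Q$ is equivalent to $Q_t$ over $\mathcal S$.*

*Moreover, $Q$ is bounded over $\mathcal S$ if, and only if, its rank is finite.*

*Proof.* (1) ⇒ (2): It suffices to treat a single conjunctive query $q$ of treedepth at most $t$. Fix a winning strategy for Duplicator and an assignment $f\colon\mathrm{var}(q)\to A$. For a variable $v$ with branch $v_1,\dots,v_i=v$, let $g(v)$ be her last answer when Spoiler plays $f(v_1),\dots,f(v_i)$. The variables of each atom $\alpha$ of $q$ lie on one branch, so $\pi_A(f(\alpha))\le\pi_B(g(\alpha))$. Thus every summand of $\pi_A[\![q]\!]$ is at most $\pi_B[\![q]\!]$.

(2) ⇒ (3): By Lemma 11, $\pi[\![Q]\!]\le\pi^{(t)}[\![Q]\!]\le\pi[\![Q_t]\!]\le\pi[\![Q]\!]$.

(3) ⇒ (1): This follows from Lemma 12.

A bounded query clearly has finite rank. Conversely, if the rank is at most $t$, then $Q$ is equivalent to a finite set $Q'\subseteq Q_t$. Choose a finite $Q''\subseteq Q$ such that each member of $Q'$ is a quotient of a member of $Q''$. Then $\pi[\![Q]\!]=\pi[\![Q']\!]\le\pi[\![Q'']\!]\le\pi[\![Q]\!]$. ∎

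## 4 From games to lower bounds

We now show that a pair of interpretations violating condition (2) of Theorem 13 forces large formulae.

### 4.1 Separating homomorphisms into finite semirings

Two interpretations involve only finitely many semiring values. On the subsemiring that these generate, the homomorphisms into finite semirings form a separating set. The proof uses Dickson's lemma in the manner of Blok and van Alten [3].

**Lemma 14.** *Let $\mathcal S_0$ be a finitely generated absorptive semiring, and let $s\not\le\theta$ in $\mathcal S_0$. There is a homomorphism $h$ from $\mathcal S_0$ onto a finite absorptive semiring with $h(s)\not\le h(\theta)$.*

*Proof.* Put $u\sim v$ if $uw\le\theta\Leftrightarrow vw\le\theta$ holds for all $w\in\mathcal S_0$. This relation is compatible with multiplication. It is also compatible with addition, because a sum is at most $\theta$ exactly if all its summands are. Let $h$ be the quotient map. If $h(s)\le h(\theta)$, then $s+\theta\sim\theta$, and taking $w=1$ gives $s\le\theta$, a contradiction. In particular, $h(0)\neq h(1)$.

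It remains to show that the quotient is finite. Let $g_1,\dots,g_p$ be generators, and write $g^e=g_1^{e_1}\cdots g_p^{e_p}$ for $e\in\mathbb N^p$. The set $I=\{e:g^e\le\theta\}$ is upward closed. By Dickson's lemma, there is a number $D$ that bounds all entries of its minimal elements. Membership in $I$ therefore depends only on the vector $\bar e$ obtained by truncating the entries of $e$ at $D$.

For each $f\in\mathbb N^p$, the vectors $e+f$ and $\bar e+f$ have the same truncation. Since every $w$ is a finite sum of monomials $g^f$, it follows that $g^e\sim g^{\bar e}$. So every element is congruent to a sum of monomials with exponents at most $D$. By idempotence of addition, there are only finitely many such sums. ∎

### 4.2 The communication game over a finite semiring

In the game of Karchmer and Wigderson, two players walk down a Boolean circuit, exchanging one bit per gate. Over a finite semiring $\mathcal K$, they could exchange the values of the gates. This would cost a factor $\log|\mathcal K|$, which we cannot afford. Instead we follow a single monomial, whose value can change only a bounded number of times.

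**Lemma 15.** *For every finite absorptive semiring $\mathcal K$ there is a constant $c_{\mathcal K}$ with the following property. Let $F$ be a circuit of depth $d$. Suppose that Alice and Bob hold $\mathcal K$-interpretations $\rho$ and $\rho'$ with $F(\rho)\not\le F(\rho')$. Then a deterministic protocol with at most $4d+c_{\mathcal K}$ bits finds an atom $\alpha$ with $\rho(\alpha)\not\le\rho'(\alpha)$.*

*Proof.* Define the *terms* of a gate, which are elements of $\mathcal K$ known to Alice, as follows.

- The only term of an input is its value under $\rho$.
- The terms of $g_1+g_2$ are the terms of $g_1$ and the terms of $g_2$.
- The terms of $g_1\cdot g_2$ are the products $u_1u_2$, where $u_i$ is a term of $g_i$.

By distributivity, $g(\rho)$ is the sum of the terms of $g$.

The players maintain a gate $g$ and a term $u$ of $g$, both known to both of them, such that $u\not\le g(\rho')$. To begin, Bob sends $F(\rho')$, and Alice sends a term of the output gate that is not below it.

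If $g=g_1+g_2$, Alice names a child $g_i$ that has $u$ as a term. Since $g_i(\rho')\le g(\rho')$, the invariant is preserved.

If $g=g_1\cdot g_2$, Alice privately writes $u=u_1u_2$ with terms $u_i$ of $g_i$. Bob uses two bits to report, for $i=1,2$, whether $u\le g_i(\rho')$. Alice uses two bits to name an $i$ with $u_i=u$ and $u\not\le g_i(\rho')$, or to report that there is none. If she names $i$, they continue with $g_i$ and $u$.

Otherwise the step is *exceptional*. Alice sends $u_1$ and $u_2$, and Bob names an $i$ with $u_i\not\le g_i(\rho')$. Such an $i$ exists because multiplication is monotone. They continue with $g_i$ and $u_i$. By absorption, $u\le u_i$. Moreover $u_i\ne u$, since otherwise Alice could have named $i$.

Thus $u$ increases strictly in exceptional steps and is unchanged in all others. There are fewer than $|\mathcal K|$ exceptional steps, and each costs at most $2\lceil\log|\mathcal K|\rceil+1$ additional bits. The walk ends at an input whose value under $\rho$ is not below its value under $\rho'$. This input cannot be a constant, so it is the required atom. ∎

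### 4.3 Lifting Duplicator's strategy

A *search problem* $P$ on $\{0,1\}^N$ assigns a non-empty set of solutions to each input. Let $\mathrm{dt}(P)$ be the least depth of a decision tree that finds a solution. In the *lifted problem* with parameter $m$, Alice holds $x\in[m]^N$ and Bob holds $y_1,\dots,y_N\in\{0,1\}^m$. They must find a solution for the input $(y_1(x_1),\dots,y_N(x_N))$.

We use the following theorem of Raz and McKenzie [16]; see [10, 15] for this formulation.

**Theorem 16** (Lifting). *There are a constant $\gamma>0$ and positive integers $C,N_0$ such that, for every search problem $P$ on $\{0,1\}^N$ with $N\ge N_0$, every deterministic protocol for the lifted problem with $m=N^C$ needs at least $\gamma\cdot\mathrm{dt}(P)\log m$ bits.*

**Proposition 17.** *Let $\pi_A\preceq_t\pi_B$ with $t>r$. Let $h$ be a homomorphism from the subsemiring generated by the values of $\pi_A$ and $\pi_B$ into a finite absorptive semiring $\mathcal K$, such that $h(\pi_A[\![Q]\!])\not\le h(\pi_B[\![Q]\!])$. For even $k\ge\max(2|B|,N_0)$, put $m=(k|A|)^C$ and $n_k=|A|\,m^k$. Then*

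$$4\,\mathrm{dp}(Q,n_k)+c_{\mathcal K}\ \ge\ \frac{\gamma}{4}\,(t-r)\log n_k .$$

*Proof.* Identify $B$ with the residues modulo $|B|$. Consider inputs $z$ with $N=k|A|$ bits, arranged in one block $z_{a,1},\dots,z_{a,k}$ for each $a\in A$. Such an input defines a map $g_z\colon A\to B$ by

$$g_z(a)=\sum_{j=1}^k z_{a,j}\bmod|B|.$$

Let $P$ be the problem of finding an atom $\alpha$ over $A$ with $\pi_A(\alpha)\not\le\pi_B(g_z(\alpha))$. Since $\pi_A[\![Q]\!]\not\le\pi_B[\![Q]\!]$, Lemma 6 shows that a solution always exists.

We first show that $\mathrm{dt}(P)>(t-r)k/2$. An adversary answers $0$ to the first $k/2-1$ distinct queries in each block. At the next new query to the block of $a$, he *opens* the block. This means that he lets Spoiler play $a$, takes the answer $b$ of Duplicator's winning strategy, and fixes the remaining bits of the block so that $g_z(a)=b$. This is possible because more than $k/2\ge|B|$ bits remain.

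A tree of depth at most $(t-r)k/2$ causes at most $t-r$ blocks to be opened before it outputs an atom $\alpha$. The adversary now opens the remaining blocks of the at most $r$ elements of $\alpha$, and sets all undetermined bits to $0$. At most $t$ moves have been played, so $\pi_A(\alpha)\le\pi_B(g_z(\alpha))$. The output of the tree is therefore wrong.

Next we derive a protocol for the lifted problem from a circuit $F$ of depth $d$ that computes $Q$ on the universe $U=A\times[m]^k$. Note that $|U|=n_k$.

Alice holds a tuple $x_a\in[m]^k$ for each $a\in A$. She forms the interpretation $\pi_x$ on $U$ that is a copy of $\pi_A$ on the elements $(a,x_a)$ and gives all other atoms the value $0$. Then $F(\pi_x)=\pi_A[\![Q]\!]$.

Bob holds strings $y_{a,j}\in\{0,1\}^m$. He defines $g_y\colon U\to B$ by

$$g_y(a,p)=\sum_{j=1}^k y_{a,j}(p_j)\bmod|B|$$

and puts $\pi_y(\beta)=\pi_B(g_y(\beta))$ for all atoms $\beta$ over $U$. By Lemma 6, $F(\pi_y)\le\pi_B[\![Q]\!]$.

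It follows that $F(h\circ\pi_x)\not\le F(h\circ\pi_y)$. By Lemma 15, the players use at most $4d+c_{\mathcal K}$ bits to find an atom $\beta$ with $h(\pi_x(\beta))\not\le h(\pi_y(\beta))$. In particular, $\pi_x(\beta)\not\le\pi_y(\beta)$. So $\pi_x(\beta)\neq0$, and $\beta$ is Alice's copy of an atom $\alpha$ over $A$, which both players can read off.

Let $z$ be the input with $z_{a,j}=y_{a,j}(x_{a,j})$. Then $g_y(a,x_a)=g_z(a)$ for all $a$, so $\alpha$ is a solution of $P$ for $z$. Theorem 16 now yields

$$4d+c_{\mathcal K}\ \ge\ \gamma\,(t-r)\,\frac k2\,\log m .$$

The claim follows because $\log n_k\le2k\log m$. ∎

We can now prove the dichotomy in a quantitative form, for arbitrary queries.

**Theorem 18.** *There is an absolute constant $\delta>0$ such that the following holds for every absorptive semiring $\mathcal S$ and every query $Q$.*

1. *If $\mathrm{rk}_{\mathcal S}(Q)\le t$, then $\mathrm{fs}(Q,n)=O(n^t)$.*
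2. *If $\mathrm{rk}_{\mathcal S}(Q)>t>r$, then $\mathrm{fs}(Q,n)\ge n^{\delta(t-r)}$ for all sufficiently large $n$.*

*Proof.* (1) For a conjunctive query of treedepth at most $t$, use distributivity to nest the sums according to its forest. In the resulting formula, an atom attached at depth $i$ contributes $n^i\le n^t$ leaves.

(2) By Theorem 13, there are $\pi_A\preceq_t\pi_B$ with $\pi_A[\![Q]\!]\not\le\pi_B[\![Q]\!]$. Lemma 14 supplies a homomorphism as required in Proposition 17. For large $n$, choose an even $k$ with $n_k\le n<n_{k+2}$. Since $\log n_{k+2}/\log n_k$ tends to $1$, we may assume that $\log n\le2\log n_k$. Hence

$$4\,\mathrm{dp}(Q,n)+c_{\mathcal K}\ge\frac\gamma8(t-r)\log n .$$

As $c_{\mathcal K}$ does not depend on $n$, we eventually have $\mathrm{dp}(Q,n)\ge\frac{\gamma}{64}(t-r)\log n$. By Lemma 8, we may take $\delta=\gamma/256$. ∎

*Proof of Theorem 3.* Conditions (2) and (3) are equivalent by Lemma 8. A bounded program has finite rank and hence polynomial formulae. An unbounded program has infinite rank by Theorem 13. So Theorem 18(2) applies for every $t>r$, and its formula size is $n^{\omega(1)}$. ∎

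## 5 The gap on lattice semirings

Every lattice semiring $\mathcal S$ contains $\mathbb B$ as the subsemiring $\{0,1\}$, and it has a separating set of homomorphisms into $\mathbb B$ [5, 19]. Hence two polynomials with coefficients $1$ define the same function over $\mathcal S$ if, and only if, they do so over $\mathbb B$. Boundedness, formula size and depth are therefore the same over both semirings. In this section we work over $\mathbb B$ and regard interpretations as ordinary structures.

### 5.1 A lower bound for all unbounded queries

Over $\mathbb B$, the witnesses in Theorem 13 can be chosen with size at most a tower of height $O(t)$. This gives an explicit rate.

*Proof of Theorem 4(1).* Let $Q$ be any unbounded query. It is equivalent to the union of the increasing sequence $Q_1\subseteq Q_2\subseteq\cdots$, but by Theorem 13 it is equivalent to no single $Q_t$. So for infinitely many $t$ there is some $q\in Q_{t+1}$ that does not imply $Q_t$.

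Represent $q$ by a labelled tree as in Lemma 12. Over $\mathbb B$ we may take the labels to be sets, and we may repeatedly delete one of two isomorphic sibling subtrees. Neither change affects the meaning of $q$.

There are at most $L=2^{|\tau|(t+1)^r}$ labels at each depth. At any given depth, the number of isomorphism types of reduced subtrees of height at most $j$ is therefore at most $M_j$, where $M_0=L$ and $M_{j+1}=L\cdot2^{M_j}$. So the reduced query has at most $(M_t+1)^{t+1}$ variables.

Let $\pi_A$ be its canonical structure, whose elements are its variables and whose facts are its atoms. Then $\log^*|A|=O(t)$, with a constant depending only on $\tau$. The structure $\pi_A$ satisfies $Q$. It does not satisfy $Q_t$, since otherwise $q$ would imply $Q_t$ by Lemma 6.

Put $\pi_B=\pi_A^{(t)}$. By Lemma 11, $\pi_A\preceq_t\pi_B$ and $\pi_B$ does not satisfy $Q$. Moreover, $t\le|B|\le t|A|^t$. Apply Proposition 17 with the identity on $\mathbb B$ and the least admissible $k$, and put $n=n_k$. Then $n\ge t$ and $\log^* n=O(t)$.

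Since $c_{\mathbb B}$ is an absolute constant, for all large $t$ in our infinite set we obtain

$$\mathrm{dp}(Q,n)=\Omega(t\log n)=\Omega(\log n\log^* n).$$

Lemma 8 gives the bound on formula size. ∎

### 5.2 A program that attains the bound

We construct a program that searches for an inconsistency in a representation of numbers. Each number is written in binary, and the positions of its digits are in turn represented as numbers. Such nested encodings are familiar from non-elementary lower bounds [9]. Here we use the fact that a long recursion can only occur when many numbers are represented, and that in a small structure this creates an inconsistency among smaller numbers.

The vocabulary consists of a unary symbol $Z$ and binary symbols $E_0,E_1,E_\#$. For $v\ge1$, let $w(v)$ be the binary expansion of $v$, least significant digit first, with the leading $1$ replaced by $\#$. Thus

$$w(1)=\#,\qquad w(2)=0\#,\qquad w(3)=1\#,\qquad w(4)=00\#.$$

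The positions of $w(v)$ are $0,\dots,\lfloor\log v\rfloor$, and all of them are smaller than $v$. We can therefore define recursively:

- $x$ *represents* $0$ if $Zx$ holds;
- $x$ *has the letter $a$ at position $p$* if $E_axy$ holds for some $y$ that represents $p$;
- $x$ *represents* $v\ge1$ if it has the letter $w(v)_p$ at each position $p$ of $w(v)$.

A *base clash* is a pair $x,y$ with $Zx$ and $E_\#xy$. There is a *clash at $p$* if each of $0,\dots,p$ is represented and some element has two different letters at position $p$.

**Lemma 19.**

1. *If an element represents two numbers $u<v$, then there is a base clash or a clash at some $p\le\log v$.*
2. *If a structure with $n$ elements has a clash, then it has a base clash or a clash at some $p<n$.*

*Proof.* (1) If $u=0$, there is a base clash. Otherwise neither of $w(u),w(v)$ is a prefix of the other, so they differ at a common position $p$. The successors of the element represent all of $0,\dots,p$.

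(2) Suppose that there is no base clash, and let $p$ be least with a clash at $p$. If $p\ge n$, then two of the numbers $0,\dots,p$ are represented by the same element. By (1), there is a clash at a number smaller than $p$, a contradiction. ∎

Let $\Pi^*$ be the following program, where $a,b$ range over $\{0,1,\#\}$ and $c$ ranges over $\{0,1\}$.

$$
\begin{aligned}
\mathit{Eq}(i,j)&\leftarrow Zi,\ Zj\\
\mathit{Eq}(i,j)&\leftarrow \mathit{Succ}(l,i),\ \mathit{Succ}(l,j)\\
L_a(x,i)&\leftarrow E_axj,\ \mathit{Eq}(j,i)\\[3pt]
\mathit{Carry}(x,y,i)&\leftarrow E_\#xx',\ E_\#yy',\ Zi\\
\mathit{Carry}(x,y,j)&\leftarrow \mathit{Carry}(x,y,i),\ L_1(x,i),\ L_0(y,i),\ \mathit{Succ}(i,j)\\
\mathit{Copy}(x,y,j)&\leftarrow \mathit{Carry}(x,y,i),\ L_0(x,i),\ L_1(y,i),\ \mathit{Succ}(i,j)\\
\mathit{Copy}(x,y,j)&\leftarrow \mathit{Copy}(x,y,i),\ L_c(x,i),\ L_c(y,i),\ \mathit{Succ}(i,j)\\[3pt]
\mathit{Succ}(x,y)&\leftarrow Zx,\ E_\#yi,\ Zi\\
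\mathit{Succ}(x,y)&\leftarrow \mathit{Copy}(x,y,i),\ L_\#(x,i),\ L_\#(y,i)\\
\mathit{Succ}(x,y)&\leftarrow \mathit{Carry}(x,y,i),\ L_\#(x,i),\ L_0(y,i),\ \mathit{Succ}(i,j),\ L_\#(y,j)\\[3pt]
\mathit{Num}(i)&\leftarrow Zi\\
\mathit{Num}(j)&\leftarrow \mathit{Num}(i),\ \mathit{Succ}(i,j)\\
\mathit{Goal}&\leftarrow Zx,\ E_\#xy\\
\mathit{Goal}&\leftarrow \mathit{Num}(i),\ L_a(x,i),\ L_b(x,i)\qquad(a\ne b)
\end{aligned}
$$

The rules for $\mathit{Succ}$ reflect binary incrementation. The pairs $(w(v),w(v+1))$ with $v\ge1$ are exactly the pairs

$$(1^e0\,u\,\#,\ 0^e1\,u\,\#)\qquad\text{and}\qquad(1^e\#,\ 0^{e+1}\#),\qquad e\ge0,\ u\in\{0,1\}^*. \tag{$*$}$$

**Lemma 20.** *The program $\Pi^*$ derives its goal if, and only if, the structure has a clash.*

*Proof.* (⇒) Suppose that there is no clash. By Lemma 19(1), each element $x$ represents at most one number, which we denote by $|x|$. Simultaneous induction on derivations establishes the following statements, each including the claim that the numbers mentioned are defined.

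- $\mathit{Eq}(i,j)$ implies $|i|=|j|$.
- $L_a(x,i)$ implies that $x$ has the letter $a$ at position $|i|$.
- $\mathit{Carry}(x,y,i)$ implies that $x$ has the letter $1$, and $y$ the letter $0$, at all positions below $|i|$.
- $\mathit{Copy}(x,y,i)$ implies that, at the positions below $|i|$, the elements $x$ and $y$ have the letters of words $1^e0u$ and $0^e1u$, for some $e$ and $u\in\{0,1\}^*$.
- $\mathit{Succ}(x,y)$ implies $|y|=|x|+1$.
- $\mathit{Num}(i)$ implies that all of $0,\dots,|i|$ are represented.

Each rule preserves these statements directly. For the last two rules for $\mathit{Succ}$, use $(*)$. An application of either goal rule would now exhibit a clash, so the goal is not derived.

(⇐) We show by induction on $v$ that $\mathit{Succ}(x,y)$ is derivable whenever $x$ represents $v$ and $y$ represents $v+1$. For $v=0$ this is the first rule for $\mathit{Succ}$.

For $v\ge1$, put $\ell=\lfloor\log(v+1)\rfloor\le v$. The element $y$ has successors $i_0,\dots,i_\ell$ representing $0,\dots,\ell$. By the induction hypothesis, $\mathit{Succ}(i_p,j)$ is derivable whenever $p<\ell$ and $j$ represents $p+1$. Hence $\mathit{Eq}(j,i_p)$ is derivable whenever $j$ represents $p\le\ell$. Consequently, $L_a(z,i_p)$ is derivable whenever $z$ has the letter $a$ at position $p$. Following $(*)$ along $i_0,\dots,i_\ell$ yields $\mathit{Succ}(x,y)$.

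A base clash triggers the first goal rule. Given a clash at $p$, choose $i_0,\dots,i_p$ representing $0,\dots,p$. We derive $\mathit{Num}(i_p)$ and, as above, the two facts $L_a(x,i_p)$ and $L_b(x,i_p)$ required by the second goal rule. ∎

*Proof of Theorem 4(2).* We first bound the formula size on $n$ elements. The recursive definition gives a monotone formula for "$x$ represents $v$". Let $R(v)$ be the largest size of these formulae for numbers up to $v$. Then $R(0)=1$, and

$$R(v)\le2n^2\,R(\lfloor\log v\rfloor)\qquad\text{for }1\le v<n.$$

Hence $R(n-1)=n^{O(\log^* n)}$. By Lemmas 19(2) and 20, the goal is equivalent to the existence of a base clash or of a clash at some $p<n$. Expressing this costs only a further polynomial factor.

To see that $\Pi^*$ is unbounded, fix $p$ and consider the following structure on $\{0,\dots,p\}\cup\{\star\}$. The relation $Z$ contains only $0$. For $1\le v\le p$, the pair $(v,i)$ belongs to $E_a$ exactly if $w(v)_i=a$. In addition, $(\star,p)$ belongs to both $E_0$ and $E_1$.

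By induction, each element $v$ represents $v$ and no other number, while $\star$ represents nothing. So the only clash is at $p$. Every substructure satisfying the goal must also have a clash at $p$, and must therefore contain all of $0,\dots,p$. For a bounded program, every model has a satisfying substructure of bounded size. Since $p$ is arbitrary, $\Pi^*$ is unbounded. ∎

The example also has a consequence for ordinary data complexity. By [2], the query $\Pi^*$ is not first-order definable. However, sharing subformulae in the construction above gives circuits of unbounded fan-in, polynomial size and depth $O(\log^* n)$. By Håstad's lower bound [12], parity has no such circuits. So $\Pi^*$ is not hard for logarithmic space under first-order reductions.

## 6 Conclusion

Over every absorptive semiring, a Datalog program has provenance formulae of polynomial size precisely when it is bounded over that semiring. The proof uses nothing about Datalog except that a program is a union of conjunctive queries. It therefore also applies to other queries of this form, such as conjunctive regular path queries and, over $\mathbb B$, all queries closed under homomorphisms. It further shows that universal quantifiers and built-in predicates cannot replace recursion. A negation-free first-order sentence has polynomial formulae in semiring semantics, so every program equivalent to such a sentence is bounded.

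On lattice semirings, the least possible growth of the exponent for an unbounded program is $\log^* n$, in the sense of Theorem 4. For other absorptive semirings we have proved only that the exponent tends to infinity, because the finite semiring in Lemma 14 may be very large. We do not know whether every program that is unbounded over the tropical semiring needs depth $\Omega(\log^2 n)$. Nor do our results cover formulae that use arbitrary semiring elements as constants, or semirings without absorption, for which both Lemma 12 and Lemma 15 would need replacements.

## References

1. S. Abramsky and N. Shah. Relating structure and power: Comonadic semantics for computational resources. *Journal of Logic and Computation* 31(6), 2021.
2. M. Ajtai and Y. Gurevich. Datalog vs first-order logic. *Journal of Computer and System Sciences* 49(3), 1994.
3. W. J. Blok and C. J. van Alten. The finite embeddability property for residuated lattices, pocrims and BCK-algebras. *Algebra Universalis* 48, 2002.
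4. S. Brinke, A. Dawar, E. Grädel, and B. Pago. Preservation theorems in semiring semantics. arXiv:2605.10829, 2026.
5. S. Brinke, E. Grädel, and L. Mrkonjić. Ehrenfeucht–Fraïssé games in semiring semantics. arXiv preprint, 2023.
6. D. Deutch, T. Milo, S. Roy, and V. Tannen. Circuits for Datalog provenance. In *Proceedings of ICDT*, 2014.
7. G. Ding. Subgraphs and well-quasi-ordering. *Journal of Graph Theory* 16(5), 1992.
8. A. Z. Fan, P. Koutris, and S. Roy. Circuits and formulas for Datalog over semirings. *Proceedings of the ACM on Management of Data* (PODS), 2025.
9. M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Annals of Pure and Applied Logic* 130, 2004.
10. M. Göös, T. Pitassi, and T. Watson. Deterministic communication vs. partition number. *SIAM Journal on Computing* 47(6), 2018.
11. T. J. Green, G. Karvounarakis, and V. Tannen. Provenance semirings. In *Proceedings of PODS*, 2007.
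12. J. Håstad. Almost optimal lower bounds for small depth circuits. In *Proceedings of STOC*, 1986.
13. M. Karchmer and A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. *SIAM Journal on Discrete Mathematics* 3(2), 1990.
14. B. Komarath, A. Pandey, and C. S. Rahul. Monotone arithmetic complexity of graph homomorphism polynomials. In *Proceedings of ICALP*, 2022.
15. S. Lovett, R. Meka, I. Mertz, T. Pitassi, and J. Zhang. Lifting with sunflowers. In *Proceedings of ITCS*, 2022.
16. R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. *Combinatorica* 19(3), 1999.
17. B. Rossman. Homomorphism preservation theorems. *Journal of the ACM* 55(3), 2008.
18. B. Rossman. An improved homomorphism preservation theorem from lower bounds in circuit complexity. In *Proceedings of ITCS*, 2017.
19. M. H. Stone. Topological representations of distributive lattices and Brouwerian logics. *Časopis pro pěstování matematiky a fysiky* 67(1), 1938.
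20. I. Wegener. Relating monotone formula size and monotone depth of Boolean functions. *Information Processing Letters* 16(1), 1983.
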